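\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Ai}{{\rm Ai}}

\begin{document}
\title{Limit theorems for the forefront of branching Brownian motions with unbounded branching rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
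\maketitle

\begin{abstract}
We study the maximal displacement $L_t$ of a branching Brownian motion in $\R^d$ whose branching rate tends to infinity, the basic example being $|x|^p$ with $0<p\le 2$. We find an explicit function $m$ and a nondegenerate random variable $\xi$ such that $L_t-m(t-\xi)\to0$ almost surely. We then show that the rescaled remainder has a logistic limit law, and we identify the limit of the extremal process. These limits depend neither on the dimension nor on the rate. For the quadratic rate we also prove a formula for the population size predicted by Berestycki, Brunet, Harris, Harris and Roberts.
\end{abstract}

\section{Introduction}

The subject of this paper is the forefront of a branching Brownian motion whose branching rate is unbounded. We first locate the forefront up to an error which vanishes almost surely. We then find the limit law of this error and of all the particles near the forefront. Finally we work out the results for power rates.
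\medskip

Let particles move as independent Brownian motions on $\R^d$, and let a particle at $x$ split into two at rate $V(x)$. Write $Z_t$ for the number of particles at time $t$, and $L_t$ for the largest of their norms.

For constant $V$ and $d=1$, Bramson \cite{B78,B83} found the centering of the maximum and Lalley and Sellke \cite{LS87} described its limit law. The extremal process was determined in \cite{ABBS13,ABK13}; see \cite{BKLMZ24} for $d\geq2$. For rates which are small at infinity, Erickson \cite{E84} and Shiozawa \cite{S18} showed that $L_t/t\to\sqrt{-\lambda/2}$, where $\lambda<0$ is the principal eigenvalue of $-\Delta/2-V$. Limit laws in that setting are given in \cite{LS88,NS22}. Periodic and bounded random rates on the line are treated in \cite{LTZ22,CDO25}.

As pointed out in \cite{S18}, linear spreading breaks down for $V(x)=b|x|^p$. This model goes back to It\^o and McKean \cite{IM74}, who showed that it explodes exactly when $p>2$. For $d=1$, Harris and Harris \cite{HH09} proved that $t^{-2/(2-p)}L_t$ tends to an explicit constant if $p<2$, and that $t^{-1}\log L_t\to\sqrt{2b}$ if $p=2$. The leading term of $\log Z_t$ for $p<2$ was found in \cite{BBHHR15}, and that of $\log\log Z_t$ for $p=2$ in \cite{BBHH10}. To our knowledge, nothing beyond these first order results has been proved about $L_t$ for any $p>0$ (see also the account of the literature in \cite{BGP25}).
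\medskip

We aim at a description of this model as precise as the one available for constant rates. For all $d\geq1$ and a class of rates containing $b|x|^p$, $0<p\leq2$, we prove the following (Theorems \ref{thm-as} and \ref{thm-law}).
\begin{itemize}
\item There are an explicit function $m$ and a random variable $\xi$ without atoms such that
\begin{equation}\label{eq-intro}
\lim_{t\to\infty}\big(L_t-m(t-\xi)\big)=0\quad\text{a.s.}
\end{equation}
\item The product $m'(t-\xi)(L_t-m(t-\xi))$ converges in law to the standard logistic distribution, and is asymptotically independent of $\xi$. On the same scale, the extremal process converges to a decorated Poisson process with intensity $\eta e^{-y}\dd y$, where $\eta$ is a standard exponential variable.
\end{itemize}
For instance, let $-a=-2.338\ldots$ be the largest zero of the Airy function. After adding a constant to $\xi$, \eqref{eq-intro} reads
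$$
L_t-\tfrac14(t-\xi)^2\to2^{2/3}a\quad\text{for }V(x)=\tfrac12|x|,
\qquad
L_t-e^{t-\xi}\to0\quad\text{for }V(x)=\tfrac12|x|^2 .
$$
In general $m$ contains an Airy correction and a logarithmic correction. The Airy correction dominates the effect of $\xi$ if and only if $p\leq2/5$ (Example \ref{ex-power}). For $p=2$, a formal computation in \cite[Section 2]{BBHHR15} predicts the asymptotics of $L_t$ and $\log Z_t$ in terms of one undetermined constant. Corollary \ref{cor-quad} proves these two predictions and shows that the constant is random.

The logistic law, which replaces the usual randomly shifted Gumbel law, arises as follows. The history up to time $t$ determines $\xi$ only up to an error whose effect on $m(t-\xi)$ is as large as the gaps between the leading particles. This error and the position of the leader are asymptotically independent Gumbel variables, and $L_t-m(t-\xi)$ measures their difference.
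\medskip

Our proof works with the function $U(t,x)=\bP_x(\xi\leq-t)$, which solves
\begin{equation}\label{eq-kpp}
\cL u=Vu^2,\qquad \cL:=\partial_t+\tfrac12\Delta+V,
\end{equation}
on $\R\times\R^d$. We trap $U$ between sharp sub- and supersolutions, made by composing the Airy function with the critical traveling wave. Since $U$ gives the conditional law of $\xi$, an average over time shifts then yields a sharp first moment bound for the population seen from $m(t-\xi)$ (Proposition \ref{prop-moment}). This is the key step, because $\xi$ depends on the whole future.

Several ingredients have precedents. Airy corrections were found for time inhomogeneous models with a finite horizon by Maillard and Zeitouni \cite{MZ16}, Mallein \cite{M15} and Nolen, Roquejoffre and Ryzhik \cite{NRR15}, following Fang and Zeitouni \cite{FZ12}; see \cite{RS21} for a model with a linear net growth rate. The comparison with two linear Dirichlet problems in Proposition \ref{prop-final} follows \cite{NRR17}. The picture of a front whose size keeps fluctuating through rare excursions of single particles comes from \cite{BDMM06,BBS13}, although we use no result of those papers.
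\medskip

Section \ref{sect-pre} contains the model, the facts quoted from the literature, the results and examples. Section \ref{sect-prf} proves the two theorems. Two elementary computations are placed in Appendix \ref{app}.

We write $c,C$ for positive constants whose values may change, and $f\asymp g$ if $cg\leq f\leq Cg$. The symbols $o_P$ and $O_P$ refer to convergence to zero and boundedness in probability. A dot denotes a time derivative, and $y_+=y\vee0$.

\section{Preliminaries and results}\label{sect-pre}

\subsection{Branching Brownian motions}

Let $V\geq0$ be locally H\"older continuous on $\R^d$. We assume throughout that $V(x)=\beta(|x|)$ for $|x|\geq r_0$, where $r_0\geq1$ and $\beta\in C^3([r_0,\infty))$ is positive and satisfies
\begin{equation}\label{eq-A}
c\beta\leq r\beta'\leq C\beta,\qquad r^2|\beta''|+r^3|\beta'''|\leq C\beta,\qquad \beta\leq Cr^2 .
\end{equation}

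Let $(B_t,P_x)$ be the Brownian motion on $\R^d$. Under $\bP_x$ we consider the binary branching Brownian motion with rate $V$ started from one particle at $x$. Its filtration is $\{\cG_t\}$, its particles at time $t$ are $\bB_t^1,\dots,\bB_t^{Z_t}$, and
$$Z_t(f):=\sum_kf(\bB_t^k),\qquad L_t:=\max_k|\bB_t^k|.$$
By \eqref{eq-A}, $\bE_x[Z_t]=E_x[\exp\int_0^tV(B_s)\dd s]$ is finite on a time interval independent of $x$. Hence there is no explosion.

For a Borel function $g:\R^d\to[0,1]$, put
$$F_tg(x):=1-\bE_x\Big[\prod_k(1-g(\bB_t^k))\Big].$$
Then $F_t$ is an order preserving semigroup, and $F_t(\theta g)\geq\theta F_tg$ for $\theta\in[0,1]$. The function $F_{T-t}g(x)$ is a classical solution of \eqref{eq-kpp} for $t<T$ (\cite{INW68,Mc75}). Indeed, by killing particles outside large balls, we see that it is an increasing limit of solutions of Dirichlet problems. The maximum principle on bounded domains therefore gives

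\begin{lem}\label{lem-comp}
Let $w:[t_0,T]\times\R^d\to[0,1]$ be continuous.
\begin{enumerate}
\item[{\rm(i)}] If $w$ is $C^{1,2}$ and $\cL w\leq Vw^2$ on $\{w<1\}$, then $F_{T-t}w(T,\cdot)\leq w(t,\cdot)$.
\item[{\rm(ii)}] If $\{w>0\}$ is bounded, and $w$ is $C^{1,2}$ with $\cL w\geq Vw^2$ there, then $F_{T-t}w(T,\cdot)\geq w(t,\cdot)$.
\end{enumerate}
\end{lem}

We also use the spine decomposition (see, e.g., \cite{HaH09}). The expectation of a sum over the particles at time $t$ is computed by taking for the chosen line of descent a Brownian path with weight $\exp\int_0^tV(B_s)\dd s$, along which independent copies of the process are born at rate $2V(B_s)$. In particular, for $f\geq0$,
\begin{equation}\label{eq-spine}
\bE_x\Big[\sum_kf(\bB_t^k)\prod_{j\neq k}(1-g(\bB_t^j))\Big]
=E_x\Big[e^{\int_0^tV(B_s)(1-2F_{t-s}g(B_s))\dd s}f(B_t)\Big].
\end{equation}

\begin{lem}\label{lem-yule}
There is a constant $C_d$ with the following property. Let $j\geq1$, and let $V\geq\lambda>0$ on the ball with center $x$ and radius $C_dj/\sqrt\lambda$. Then with $\bP_x$-probability at least $1-2e^{-j/2}$, this ball contains at least $e^{j/2}$ particles at time $j/\lambda$.
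\end{lem}

\begin{proof}
By thinning, our process contains a branching Brownian motion with rate $\lambda$, killed on leaving the ball. Without killing, its size at time $j/\lambda$ is geometric with mean $e^j$, so it is less than $e^{j/2}$ with probability at most $e^{-j/2}$. Some particle leaves the ball by this time with probability at most $2de^je^{-C_d^2j/(2d)}$, which is at most $e^{-j}$ for large $C_d$.
\end{proof}

\subsection{Airy functions and the homogeneous model}

Let $-a_1>-a_2>\cdots$ be the zeros of $\Ai$, so that $a_n\asymp n^{2/3}$. The functions $\phi_n(z):=\Ai(z-a_n)/\Ai'(-a_n)$ form an orthonormal basis of $L^2(0,\infty)$. We write $a=a_1$ and $\phi=\phi_1$. Then $\phi>0$ on $(0,\infty)$ and
$$\phi''=(z-a)\phi,\qquad\phi(0)=0,\qquad\phi'(0)=1,\qquad\log\phi(z)\sim-\tfrac23z^{3/2}\quad(z\to\infty).$$
Since $\phi_n'^2+(a_n-z)\phi_n^2$ decreases, and $|\phi_n'|$ decreases on $[a_n,\infty)$, we have $|\phi_n'|\leq1$. Together with $\|\phi_n\|_2=1$, this gives $|\phi_n(z)|\leq z\wedge C$. Hence the Dirichlet heat kernel $k_\sigma(z,z')=\sum_ne^{(a-a_n)\sigma/2}\phi_n(z)\phi_n(z')$ of $\frac12(\partial_z^2+a-z)$ on $(0,\infty)$ satisfies
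\begin{equation}\label{eq-gap}
|k_\sigma(z,z')-\phi(z)\phi(z')|\leq Ce^{-c\sigma}z'\qquad(\sigma\geq1).
\end{equation}

Let $\omega$ be the critical traveling wave (see \cite{B83}). It decreases from $1$ to $0$, solves $\omega''+2\omega'+\omega-\omega^2=0$, and is asymptotic to a positive multiple of $ye^{-y}$ as $y\to\infty$. Thus $H(y):=e^y\omega(y)$ solves $H''=e^{-y}H^2$, and differs from an affine function by $O(y^2e^{-y})$ as $y\to\infty$. We take the translate of $\omega$ for which this affine function has the form $Ay$. Then $A>0$ and
\begin{equation}\label{eq-H}
|H(y)-Ay_+|+|H'(y)-A\one_{\{y>0\}}|\leq Ce^{-3|y|/4}\qquad(y\in\R).
\end{equation}

Let $\mathcal C$ consist of the functions $\one_{(b,\infty)}$, $b\in\R$, and $1-e^{-f}$, $0\leq f\in C_c(\R)$. Let $X_\tau^k$ be the particles of a binary branching Brownian motion on $\R$ with rate $1/2$ started at $0$, and put
$$u_g(\tau,y):=1-\bE\Big[\prod_k\big(1-g(X_\tau^k-\tau-y)\big)\Big].$$
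Up to Brownian scaling, the following facts are proved in \cite[Sections 3 and 4]{ABK13} on the basis of \cite{B83}; see also \cite[Chapter 7]{Bo17}. For $g\in\mathcal C$, the limit
\begin{equation}\label{eq-Cg}
C(g):=\lim_{\tau\to\infty}\int_0^\infty ye^yu_g(\tau,y)\dd y
\end{equation}
exists and is finite, and $C_*:=C(\one_{(0,\infty)})>0$. Moreover,
\begin{equation}\label{eq-P}
\bE\Big[\prod_{y\in\cP}(1-g(y))\Big]=e^{-C(g)/C_*}.
\end{equation}
Here $\cP$ is the Poisson process with intensity $e^{-y}\dd y$, each atom being decorated by an independent copy of the cluster of \cite{ABBS13,ABK13}, whose largest point is $0$. We set $c_*:=\log(A/C_*)$, which is an absolute constant.

\subsection{Results}

For large $r$, define positive functions $q$ and $v$ by
\begin{equation}\label{eq-v}
q:=(4\beta')^{1/3},\qquad
v^2:=2\beta-aq^2+\sqrt{2\beta}\left(\frac{d-1}r+\frac{\beta'}\beta-\frac{\beta''}{\beta'}\right).
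\end{equation}
Let $\rho_t$ solve $\dot\rho_t=v(\rho_t)$ with a large initial value. Another initial value only changes $\xi$ below by a constant. Put
\begin{equation}\label{eq-m}
v_t:=v(\rho_t),\quad q_t:=q(\rho_t),\quad\delta_t:=\frac{q_t}{v_t},\quad\ell_t:=\log\frac1{\delta_t},\qquad
m(t):=\rho_t-\frac{3\ell_t+c_*}{v_t}.
\end{equation}
We often drop the index $t$. By \eqref{eq-A}, as $t\to\infty$,
\begin{equation}\label{eq-scales}
\begin{gathered}
\rho^c\leq v\leq C\rho,\qquad\delta^3\asymp\frac1{\rho v},\qquad\ell\asymp\log\rho,\qquad\dot m=(1+o(1))v,\\
v^2=2\beta(\rho)(1+O(\delta^2)),\qquad\dot v=\tfrac14q^3(1+O(\delta^2)).
\end{gathered}
\end{equation}
The logarithmic time derivatives of $\rho,v,q,\delta$ are $O(v/\rho)$, and $v/\rho\asymp\delta q^2$ is bounded. In particular, a bounded time shift changes these four quantities by bounded factors.

\begin{thm}\label{thm-as}
There is a real random variable $\xi$ such that for every $x\in\R^d$, the $\bP_x$-law of $\xi$ has no atoms and
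$$L_t=m(t-\xi)+O\left(\frac{(\log\rho_t)^3}{v_t}\right)\quad(t\to\infty),\qquad\text{$\bP_x$-a.s.}$$
In particular, $L_t-m(t-\xi)\to0$ almost surely.
\end{thm}

For $s\leq t$, let $\cE_t(s)$ be the point process with atoms $v_{t-s}(|\bB_t^k|-m(t-s))$, $1\leq k\leq Z_t$.

\begin{thm}\label{thm-law}
Let $x\in\R^d$. Under $\bP_x$, as $t\to\infty$, the pair $(\xi,\cE_t(\xi))$ converges in law to $(\xi,\cP+\log\eta)$, with the vague topology for point processes. Here $\eta$ is exponential with mean one, $\xi,\eta,\cP$ are independent, and $\cP+\log\eta$ is the translate of $\cP$ by $\log\eta$. Moreover, for $b,s\in\R$,
$$\lim_{t\to\infty}\bP_x\Big(v_{t-\xi}\big(L_t-m(t-\xi)\big)\leq b,\ \xi\leq s\Big)=\frac{\bP_x(\xi\leq s)}{1+e^{-b}}.$$
\end{thm}

Both theorems are proved in Section \ref{sect-prf}. The first one also gives the population size for the quadratic rate. The factor $1/2$ below is a normalization, by Brownian scaling.

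\begin{cor}\label{cor-quad}
Let $V(x)=|x|^2/2$. There is a random variable $W\in(0,\infty)$ without atoms such that $\bP_x$-a.s.,
$$L_t-We^t\to0\qquad\text{and}\qquad e^{-2t}\log Z_t\to\tfrac12e^{-\pi/2}W^2 .$$
\end{cor}

Thus the integration constant in \cite[Section 2]{BBHHR15} equals $e^{-\pi/4}W$.

\begin{proof}
Here $v(r)=r+O(r^{-1/3})$, so $m(t)=c_1e^t+o(1)$ with $c_1>0$. The first assertion holds with $W=c_1e^{-\xi}$. For the second we use Mehler's formula
$$n(\tau,x):=\bE_x[Z_\tau]=(\cos\tau)^{-d/2}\exp\big(\tfrac12|x|^2\tan\tau\big)\qquad(\tau<\pi/2).$$
Fix $\tau=\pi/4$ and $\varepsilon>0$, and let $t\to\infty$ in $\varepsilon\mathbb N$.

For $w>0$, the function $f=\exp(\frac12(|x|^2-w^2e^{2t}-td))$ satisfies $\cL f=(|x|^2-w^2e^{2t})f$. Hence, given $\cG_j$, the sum of $f$ over the particles which have stayed in $\{|x|\leq we^t\}$ since time $j$ is a nonnegative supermartingale. On $\{W<w\}$ this sum includes all particles when $j$ is large, so that
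$$\bE_x[Z_{t+\tau}\mid\cG_t]=2^{d/4}Z_t(e^{|\cdot|^2/2})\leq\exp\big(\tfrac12w^2e^{2t}+O(t)\big).$$
By Markov's inequality and the Borel--Cantelli lemma, $\log Z_{t+\tau}\leq(\frac12+o(1))W^2e^{2t}$.

For the lower bound, let $|x|\geq1$, $n=n(\tau,x)$ and $\hat\bP=(Z_\tau/n)\bP_x$. Under $\hat\bP$ the spine solves ${\rm d}Y_s={\rm d}B_s+\tan(\tau-s)Y_s\dd s$. So the law of $Y_s-\sqrt2\cos(\tau-s)x$, $s\leq\tau$, does not depend on $x$, and this process is bounded by a constant with probability at least $3/4$. On that event, $|Y_s|^2\tan(\tau-s)\leq|x|^2+C|x|$, whence
$$\hat\bE[Z_\tau\mid Y]=1+\int_0^\tau2V(Y_s)n(\tau-s,Y_s)\dd s\leq ne^{C|x|}.$$
Thus $\hat\bP(Z_\tau\leq4ne^{C|x|})\geq1/2$. Since also $\hat\bP(Z_\tau<n/4)\leq1/4$, we get
$$\bP_x(Z_\tau\geq n/4)\geq e^{-C|x|}/16 .$$
Now apply Lemma \ref{lem-yule} to the leading particle at time $t$, with $\lambda=L_t^2/8$ and $j=L_t^{3/2}$, and apply the last inequality to each of the resulting particles. By the conditional Borel--Cantelli lemma, $\log Z_{t+\varepsilon+\tau}\geq(\frac12-o(1))L_t^2$. Since $Z_t$ is nondecreasing and $\varepsilon$ is arbitrary, the result follows.
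\end{proof}

\subsection{Examples}

\begin{exam}\label{ex-power}
Let $V(x)=|x|^p/2$ with $0<p\leq2$. Then $v(r)^2=r^p-a(2p)^{2/3}r^{(2p-2)/3}+d\,r^{p/2-1}$. Define
$$\Theta(R):=\int_1^R\Big(r^{-p/2}+\frac a2(2p)^{2/3}r^{-(4+5p)/6}\Big)\dd r
+\frac1{R^p}\Big(\log\frac{R^{1+p/2}}{2p}+\frac d{2p}+c_*\Big).$$
Expanding $1/v$ and integrating, we get $m^{-1}(R)=\Theta(R)+{\rm const}+o(R^{-p})$. We absorb the constant into $\xi$. Then $t-\Theta(L_t)\to\xi$ a.s., and $L_t^p(\Theta(L_t)+\xi-t)$ converges in law to the standard logistic distribution. For $p<2$ and $R_t:=((1-p/2)t)^{2/(2-p)}$, we obtain almost surely
$$
L_t-R_t\sim
\begin{cases}
-\dfrac{3a(2p)^{2/3}}{2-5p}R_t^{(1-p)/3}&\text{if }p<2/5,\\[2mm]
-\dfrac a2(2p)^{2/3}R_t^{1/5}\log R_t&\text{if }p=2/5,\\[2mm]
({\rm const}-\xi)R_t^{p/2}&\text{if }p>2/5.
\end{cases}
$$
\end{exam}

\begin{exam}
Condition \eqref{eq-A} holds for $\beta(r)=r^p(\log r)^\gamma$ with $0<p<2$ and $\gamma\in\R$. It also holds for rates without a growth exponent, such as $\beta(r)=r^{1+\frac14\sin\log\log r}$. A change of $V$ on a compact set affects only the law of $\xi$.
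\end{exam}

\section{Proofs of Theorems \ref{thm-as} and \ref{thm-law}}\label{sect-prf}

\subsection{Sub- and supersolutions}

Fix a smooth positive function $r=r(x)$ with $|\nabla r|\leq1$, such that $r=|x|$ for $|x|\geq r_0$ and $r\leq r_0$ otherwise. We measure the depth behind $\rho_t$ on two scales:
$$y=y(t,x):=v_t(\rho_t-r),\qquad z=z(t,x):=q_t(\rho_t-r)=\delta y.$$
Let $J:=(\rho/r)^{(d-1)/2}$ and $\Omega:=\{(t,x):t\geq t_0,\ z\geq-1/2\}$, where $t_0$ is large. In $\Omega$ we have, by \eqref{eq-scales},
\begin{equation}\label{eq-J}
\begin{gathered}
\delta^2|z|\leq C,\qquad1/2\leq J\leq Ce^{z/2},\\
J=1+O(\delta^2|z|)\ \text{ if }r\geq\rho/2,\qquad z\asymp\delta^{-2}\ \text{ if }r\leq\rho/2 .
\end{gathered}
\end{equation}
For a function $\psi(t,y)$, put $\cT\psi:=Je^{-y}\psi$. Since $\partial_ty=v^2+(\dot v/v)y$, we have for $|x|\geq r_0$,
\begin{equation}\label{eq-conj}
\cL\cT\psi=\frac{v^2}2\cT(\cM\psi),\qquad\cL\cT\psi-V(\cT\psi)^2=\frac{v^2}2\cT(\cN\psi),
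\end{equation}
where
\begin{gather*}
\cM\psi:=\partial_y^2\psi+D\psi+G\psi,\qquad\cN\psi:=\cM\psi-Qe^{-y}\psi^2,\qquad
D:=\frac2{v^2}\partial_t+\gamma_vy\partial_y,\\
G:=\frac2{v^2}\Big(\beta(r)+\frac{(d-1)v}{2\rho}-\frac{(d-1)(d-3)}{8r^2}\Big)-1-\gamma_vy,\qquad Q:=\frac{2\beta(r)}{v^2}J .
\end{gather*}
Here $\gamma_v:=2\dot v/v^3$. We also set $\gamma_q:=2\dot q/(qv^2)$. Both are $O(\delta^3)$, and $Dz=\gamma_qz$. The operator $v^2D/2$ is the time derivative at fixed $\rho-r$. We check in Appendix \ref{app-1} that in $\Omega\cap\{|x|\geq r_0\}$,
\begin{align}
G&=\delta^2(a-z)-\gamma_v+\tfrac32\gamma_q+O(\delta^4(1+z^2)),\qquad Q=J\big(1+O(\delta^2(1+|z|))\big),\label{eq-G1}\\
G&\leq\delta^2(3-z/3)\quad\text{if }z\geq0.\label{eq-G2}
\end{align}
In particular, $|G|\leq C\delta^2(1+|z|)$.

For $\theta\in\{0,1\}$, fix a smooth positive function $\chi_\theta(z)$ on $[-1/2,\infty)$, equal to $\cos2z$ for $|z|\leq1/2$ and to $e^{-\theta z}$ for $z\geq1$. Let $\one_*$ be the indicator of $\{1/2\leq z\leq20\}$.

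\begin{lem}\label{lem-chi}
In $\Omega$, we have $\cL\cT\chi_\theta\leq-cq^2(1+|z|)\cT\chi_\theta+Cq^2e^{-y}\one_*$.
\end{lem}

\begin{proof}
For $|x|\geq r_0$, we have $\cM\chi_\theta=\delta^2\chi_\theta''+\gamma_qz\chi_\theta'+G\chi_\theta$. For $|z|\leq1/2$ we use \eqref{eq-G1} and $a+1/2<3$. For $z\geq20$ we use \eqref{eq-G2}. This gives
\begin{equation}\label{eq-chi}
\cM\chi_\theta\leq-c\delta^2(1+|z|)\chi_\theta+C\delta^2\one_*,
\end{equation}
as required. For $|x|\leq r_0$, we have $\cT\chi_\theta=Je^{-(v+\theta q)(\rho-r)}$ and $\dot v+\theta\dot q>0$. Therefore
$$\frac{\cL\cT\chi_\theta}{\cT\chi_\theta}\leq-v^2+\tfrac12(v+q)^2+O(v)\leq-\tfrac13v^2\leq-cq^2(1+z).\qedhere$$
\end{proof}

With $\kappa:=\gamma_q/(4\delta^2)=O(\delta)$, we define
$$\tilde\phi(\zeta):=(1-\tfrac12\kappa\zeta^2)^2\phi(\zeta),\qquad\psi_0(t,y):=\frac A\delta\,\tilde\phi\Big(\frac{\delta H(y)}A\Big)\geq0 .$$
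This function is close to $H(y)$ for $y\ll1/\delta$, and to $A\delta^{-1}\phi(z)$ for $y\gg1$. More precisely, by \eqref{eq-H}, we have in $\Omega$,
\begin{equation}\label{eq-psi0}
\psi_0=H(y)\big(1+O(\delta^2+z_+^2)\big),\qquad
\psi_0=A\delta^{-1}\phi(z_+)+O(e^{-z}),\qquad\psi_0\leq C\delta^{-1}e^{-2z}.
\end{equation}
The speed \eqref{eq-v} is chosen so that, in $\Omega\cap\{|x|\geq r_0\}$,
\begin{equation}\label{eq-res}
|\cN\psi_0|\leq C\delta^3e^{-2z}+C\delta^2e^{-|y|/2}.
\end{equation}
We prove this in Appendix \ref{app-2}. Now let
$$\varepsilon:=\rho^{-1/10},\qquad\varsigma(y):=\frac1{1+e^{y/2}},\qquad
K:=\delta^{1/2}\chi_1(z)-\delta\varsigma(y),\qquad\psi^\pm:=(1\pm\varepsilon)\psi_0\pm K.$$
Then $\delta^{1/2}=o(\varepsilon)$, and $K\asymp\delta^{1/2}e^{-z}$ in $\Omega$. Define $w^+:=1\wedge\cT\psi^+$ and $w^-:=0\vee\cT\psi^-$ in $\Omega$, and $w^+:=1$, $w^-:=0$ for $z<-1/2$.

\begin{prop}\label{prop-w}
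If $t_0$ is large, then for all $T>t_0$ the functions $w^+$ and $w^-$ satisfy the assumptions of Lemma {\rm\ref{lem-comp} (i)} and {\rm(ii)}, respectively.
\end{prop}

\begin{proof}
Near $z=-1/2$ we have $\cT\psi^+>1$ and $\psi^-<0$, so $w^\pm$ are continuous. By \eqref{eq-psi0}, $w^-$ vanishes for $z\geq2\ell$. Moreover, $w^-\leq(1-\varepsilon)(1+O(\delta))\leq1$ for $y\leq\delta^{-1/2}$, and $w^-=o(1)$ for larger $y$.

Let $|x|\geq r_0$. We have $(\psi^+)^2\geq(1+\varepsilon)\psi_0^2+K\psi_0$. Where $\psi^->0$, we have $(\psi^-)^2\leq\psi^-\psi_0=(1-\varepsilon)\psi_0^2-K\psi_0$. Since $D\varepsilon\leq-c\varepsilon\delta^3$, in both cases
$$\pm\cN\psi^\pm\leq2|\cN\psi_0|-c\varepsilon\delta^3\psi_0+\cM K-Qe^{-y}\psi_0K.$$
By \eqref{eq-chi} and $\cM\varsigma=\varsigma''+O(\delta^2(1+|z|)\varsigma)$,
$$\cM K\leq-c\delta^{5/2}(1+|z|)e^{-z}+C\delta^{5/2}\one_*-\delta\varsigma''(y).$$
The first term absorbs the first term of \eqref{eq-res}. The second is absorbed by $c\varepsilon\delta^3\psi_0\geq c\varepsilon\delta^2\one_*$. For $y\geq1$ we have $\delta\varsigma''\geq c\delta e^{-y/2}$, which absorbs the second term of \eqref{eq-res}. For $y\leq1$, both of these are $O(\delta)$, while $Qe^{-y}\psi_0K\geq c\delta^{1/2}$. Hence $\pm\cN\psi^\pm\leq0$.

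For $|x|\leq r_0$, only $w^+$ matters. There $z\asymp\delta^{-2}$. So the contributions of $\psi_0$ and $\varsigma$ to $\cL\cT\psi^+$ are $O(e^{-z/2}\cT\chi_1)$, and Lemma \ref{lem-chi} gives $\cL\cT\psi^+\leq0$.
\end{proof}

\subsection{The random time shift}

For $s\in\R$ and large $t$, put $S_t(s):=Z_t(e^{-(y+z)(t-s,\cdot)})$, and define
$$\xi:=\sup\big\{s\in\R:\lim_{t\to\infty}S_t(s)=0\big\},\qquad U(t,x):=\bP_x(\xi\leq-t).$$
Then $U$ is nonincreasing in $t$. We have $\xi=t+\min_k\xi^k$, where $\xi^k$ is the same functional of the descendants of $\bB_t^k$. Therefore
\begin{equation}\label{eq-M}
M_t(s):=\bP_x(\xi>s\mid\cG_t)=\prod_k\big(1-U(t-s,\bB_t^k)\big).
\end{equation}
Taking expectations gives $U(t,\cdot)=F_{T-t}U(T,\cdot)$. So $U$ is a classical solution of \eqref{eq-kpp} on $\R\times\R^d$, and $M_t(s)$ is continuous in $s$.

\begin{lem}\label{lem-U}
The variable $\xi$ is finite and has no atoms, and $w^-\leq U\leq w^+$ for $t\geq t_0$. As $t\to\infty$, uniformly in $x$,
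\begin{equation}\label{eq-U}
U\leq C\delta^{-1}e^{-y-z/2},\qquad U=\big(A\phi(z_+)+o(1)\big)\delta^{-1}e^{-y}.
\end{equation}
Moreover, $\inf\{U(t,x):y(t,x)\leq b\}\geq\omega(b)-o(1)$ for each $b\in\R$.
\end{lem}

\begin{proof}
A point of $\Omega$ stays in $\Omega$ as $t$ increases, and $\partial_t(y+z)\geq v^2/2$ in $\Omega$. Fix $s'<s$. If $t$ is large and $(t-s,\bB_t^k)\in\Omega$ for all $k$, it follows that
\begin{equation}\label{eq-S}
S_t(s')\leq e^{-cv_t^2}S_t(s),
\end{equation}
with $c=c(s,s')>0$. The factor $e^{-cv_t^2}$ decays faster than every power of $\delta_t$.

Let $s\leq-t_0$ and $M_t^\pm:=\prod_k(1-w^\pm(t-s,\bB_t^k))$. By Proposition \ref{prop-w}, $M^+$ is a bounded submartingale and $M^-$ is a bounded supermartingale. Since $w^-\leq C\delta^{-1}e^{-y-z}$, \eqref{eq-S} shows that $M_t^-\to1$ on $\{\xi>s\}$. Hence $\bP_x(\xi>s)\leq1-w^-(-s,x)$.

If $M_\infty^+>0$, then eventually all particles satisfy $w^+<1$, and $Z_t(w^+(t-s,\cdot))$ is bounded. Thus $S_t(s)=O(\delta^{-1/2})$, and $\xi\geq s$ by \eqref{eq-S}. Hence $\bP_x(\xi\geq s)\geq1-w^+(-s,x)$. As $w^+$ is continuous, we obtain $w^-\leq U\leq w^+$.

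Now \eqref{eq-U} follows from \eqref{eq-J} and \eqref{eq-psi0} if $y\geq0$, and from $U\leq1$ if $y\leq0$. If $y(t,x)\leq b$, then $y(t',x)=b$ for some $t'\geq t$, and $U(t,x)\geq w^-(t',x)=\omega(b)-o(1)$.

Since $U(t,x)\to0$ as $t\to\infty$, we have $\xi>-\infty$. We have also shown that $\bP_x(\xi<\infty)\geq\omega(0)/2$ for large $|x|$. A line of descent is a Brownian motion, so $\bP_x(\xi<\infty\mid\cG_n)\geq\omega(0)/2$ for infinitely many $n\in\mathbb N$. By L\'evy's zero-one law, $\xi<\infty$ a.s. There are no atoms because $U$ is continuous.
\end{proof}

We next estimate the population seen from $\rho_{t-\xi}$. Put
$$\Sigma_t(s):=\sum_k\Big(e^{-y(t-s,\bB_t^k)}\wedge\delta_t^{-4}\Big).$$
Since $|\partial_ty|\leq Cv^2$ for $r\leq2\rho$, we have for large $t$ and for $s,s'$ in a bounded set,
\begin{equation}\label{eq-lip}
\Sigma_t(s)\leq e^{Cv_t^2|s-s'|}\Sigma_t(s').
\end{equation}

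\begin{prop}\label{prop-moment}
For $x\in\R^d$ and $n\geq1$, there is $C$ such that $\bE_x[\Sigma_t(\xi);|\xi|\leq n]\leq C\delta_t$ for all large $t$.
\end{prop}

\begin{proof}
Let $f:=\cT\chi_0\wedge\delta^{-4}$ in $\Omega$, and $f:=\delta^{-4}$ for $z<-1/2$. Where $f=\delta^{-4}$, we have $y\leq-\ell$. There, for large $t$, Lemma \ref{lem-U} gives $U\geq3/4$, so that $V(1-2U)\leq-cv^2$. Together with Lemma \ref{lem-chi}, this shows that each of the two functions defining $f$ satisfies
\begin{equation}\label{eq-lyap}
(\cL-2VU)f\leq-cq^2f+Cq^2e^{-y}\one_*
\end{equation}
wherever it equals $f$.

Let $s\in I:=[-n-1,n]$. For a function $g(t,x)\geq0$, write
$$Y_t^s(g):=\sum_kg(t-s,\bB_t^k)\prod_{j\neq k}\big(1-U(t-s,\bB_t^j)\big).$$
By \eqref{eq-spine},
$$\bE_x[Y_t^s(g)]=E_x\Big[e^{\int_0^tV(B_u)(1-2U(u-s,B_u))\dd u}g(t-s,B_t)\Big].$$
The potential here is bounded above on bounded time intervals, because $U\geq1/2$ for large $|x|$. We apply the It\^o--Tanaka formula and \eqref{eq-lyap}. The local time term is nonpositive since $f$ is a minimum. For a large fixed $t_1$ we obtain, uniformly in $s\in I$,
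\begin{equation}\label{eq-duh}
\bE_x[Y_t^s(f)]\leq Ce^{-c\int_{t_1}^tq^2}+C\int_{t_1}^te^{-c\int_u^tq^2}q_u^2\,\bE_x[Y_u^s(e^{-y}\one_*)]\dd u .
\end{equation}

Let $\tau=v_u^{-2}$. On $\{1/2\leq z\leq20\}$, passing from time $u-s$ to $u-s+\tau$ increases $y$ by an amount $\asymp1$, and changes $z$ and $\log\delta$ by $o(1)$. By \eqref{eq-U} and the monotonicity of $U$,
$$(e^{-y}\one_*)(u-s,\cdot)\leq C\delta_u\big(U(u-s,\cdot)-U(u-s+\tau,\cdot)\big).$$
Expanding the product $M_u(s-\tau)$ in these nonnegative differences gives
$$Y_u^s(e^{-y}\one_*)\leq C\delta_u\big(M_u(s-\tau)-M_u(s)\big).$$
The integral of the right hand side over $s\in\R$ equals $C\delta_u\tau$. We integrate \eqref{eq-duh} over $I$. Since the logarithmic derivative of $\delta v^{-2}$ is $o(q^2)$, we get
$$\int_I\bE_x[Y_t^s(f)]\dd s\leq C\delta_tv_t^{-2}.$$
On the other hand, $Y_t^s(f)\geq cM_t(s)\Sigma_t(s)$. By \eqref{eq-M}, the left hand side is at least $c\,\bE_x[\int_I\one_{\{s<\xi\}}\Sigma_t(s)\dd s]$. We restrict this integral to $[\xi-v_t^{-2},\xi]$ and use \eqref{eq-lip} to finish the proof.
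\end{proof}

\subsection{The last stage of an extremal particle}

In this subsection $T\to\infty$, and $\delta=\delta_T$, $\ell=\ell_T$, $N:=\ell^3$. We consider durations $h$ such that $hq_T^2/\ell^2$ stays in a fixed compact subset of $(0,\infty)$. For $g\in\mathcal C$, put $g_T(x):=g(v_T(|x|-m(T)))$.

\begin{prop}\label{prop-final}
Let $y,z$ be evaluated at $(T-h,x)$. The following hold for large $T$, uniformly in $h$ and $x$.
\begin{enumerate}
\item[{\rm(i)}] For each $g\in\mathcal C$, $F_hg_T(x)=\dfrac{C(g)}{C_*}U(T-h,x)+o(\delta^{-1}e^{-y})$.
\item[{\rm(ii)}] If $y\geq-N^2$ and $z\leq30\ell$, then $\bP_x(L_h>m(T))\geq e^{-5N}(1\wedge e^{-y})$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u(t,\cdot):=F_{T-t}g_T$ and $\psi:=e^yu/J$. Put $\Lambda:=3\ell+c_*$, and choose $b>0$ with $g=0$ on $(-\infty,-b]$.

\emph{Step 1: localization.} The function $g_T$ vanishes unless $y(T,\cdot)\leq\Lambda+b$, and on this set $U(T,\cdot)\geq c\delta^3$ by Lemma \ref{lem-U}. Hence $\delta^4u(t,\cdot)\leq F_{T-t}(\delta^4g_T)\leq U(t,\cdot)$, so that
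\begin{equation}\label{eq-apriori}
u\leq C\delta^{-5}e^{-y-z/2}\qquad(T-h\leq t\leq T).
\end{equation}
We use the variables $\tau:=v_T^2(T-t)$ and $\bar y:=v_T(\rho_t-r)$ in the region
$$0\leq\tau\leq\tau_2:=v_T^2h\asymp\ell^2\delta^{-2},\qquad-N\leq\bar y\leq N/\delta .$$
Here $v_t/v_T$ and $q_t/q_T$ are $1+O(\delta^3\tau)$. By \eqref{eq-conj} and \eqref{eq-G1}, equation \eqref{eq-kpp} for a radial function $Je^{-y}\Psi$ becomes
\begin{equation}\label{eq-box}
2\partial_\tau\Psi=\partial_{\bar y}^2\Psi+\big(\delta^2(a-\delta\bar y)+O(\delta^3N^2)\big)\Psi-\tilde Qe^{-\bar y}\Psi^2,
\end{equation}
where $\log\tilde Q=O(\delta N+\delta^3\tau|\bar y|)$. The function $\psi$ need not be radial, but we only compare it with radial functions.

By $u\leq1$ and \eqref{eq-apriori}, $\psi=O(e^{-cN})$ on the two lateral boundaries. The linear coefficient in \eqref{eq-box} is at most $3\delta^2$, and $\delta^2\tau_2=o(N)$. Hence in the comparison principle on this region, errors $O(e^{-cN})$ on the parabolic boundary produce errors $O(e^{-cN})$ inside.

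\emph{Step 2: times $\tau\leq\tau_1:=1/\delta$.} The function $\Psi_0(\tau,\bar y):=e^{\bar y}u_g(\tau,\bar y-\Lambda)$ solves $2\partial_\tau\Psi_0=\partial_{\bar y}^2\Psi_0-e^{-\bar y}\Psi_0^2$. Also $\Psi_0\leq e^{\bar y}$, and comparison with the heat equation gives
\begin{equation}\label{eq-gauss}
\Psi_0(\tau,\bar y)\leq Ce^\Lambda\exp\big(-(\bar y-\Lambda-b)_+^2/(2\tau)\big).
\end{equation}
For $\tau\leq\tau_1$, the linear coefficient in \eqref{eq-box} is $O(\delta^2N)$ and $\tilde Q=1+O(\delta N)$. So $\exp(\pm\delta^{1/2}(1+\delta\tau))\Psi_0$ are a supersolution and a subsolution of \eqref{eq-box}. They enclose $\psi$ at $\tau=0$, and they are $O(e^{-cN})$ on the lateral boundaries. Therefore
\begin{equation}\label{eq-step2}
\psi=(1+o(1))\Psi_0+O(e^{-cN})\qquad\text{at }\tau=\tau_1 .
\end{equation}

Next compare $\Psi_0$ with the heat equation on $(-N,\infty)$ with boundary value $e^{-N}$. A Brownian motion started below $\Lambda+b$ stays in this half line up to time $\tau_1$ with probability $O(N\delta^{1/2})$. By the symmetry of the killed heat kernel, $\int_\R\Psi_0(\tau_1,\bar y)\dd\bar y=O(N\delta^{1/2}e^\Lambda)$.

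Put $z^\pm:=\delta(\bar y\pm N)$. Then $|(z^\pm)_+-\delta(\bar y-\Lambda)_+|\leq2\delta N$ and $\delta^2e^\Lambda=A/(C_*\delta)$. Hence \eqref{eq-Cg} yields
\begin{equation}\label{eq-dipole}
\int_{\{z^\pm>0\}}z^\pm\,\Psi_0(\tau_1,\bar y)\,\delta\dd\bar y=\Big(\frac{C(g)}{C_*}+o(1)\Big)\frac A\delta .
\end{equation}
By \eqref{eq-gauss}, the part $\bar y\geq\delta^{-3/4}$ of this integral is negligible. So \eqref{eq-dipole} also holds with $\phi(z^\pm)$ in place of the factor $z^\pm$.

\emph{Step 3: times $\tau_1\leq\tau\leq\tau_2$.} Let $\Psi^\pm$ solve
$$2\partial_\tau\Psi^\pm=\partial_{\bar y}^2\Psi^\pm+\delta^2(a-z^\pm)\Psi^\pm\quad\text{on }\{z^\pm>0\},$$
with zero boundary value and $\Psi^\pm=\Psi_0$ at $\tau_1$. The initial values are at most $Ce^{\Lambda-z^\pm}$ by \eqref{eq-gauss}. So $\Psi^\pm\leq Ce^{\Lambda-z^\pm+2\delta^2\tau}$, which is $O(e^{-cN})$ at $\bar y=N/\delta$.

The linear coefficient in \eqref{eq-box} is $\delta^2(a-z^\pm)+O(\delta^3N^2)$, and $\delta^3N^2\tau_2\to0$. For an upper bound on $\psi$ we drop the nonlinear term. For a lower bound we work on $\{\bar y\geq N\}$. There $\tilde Qe^{-\bar y}\psi\leq\delta^3$ by \eqref{eq-apriori}, so the nonlinear term joins the error in the linear coefficient. With \eqref{eq-step2}, this gives
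$$(1-o(1))\Psi^--O(e^{-cN})\leq\psi\leq(1+o(1))\Psi^++O(e^{-cN}),$$
where $\Psi^-:=0$ for $z^-\leq0$. By \eqref{eq-gap} and \eqref{eq-dipole}, at $\tau=\tau_2$,
\begin{equation}\label{eq-step3}
\Psi^\pm=\Big(\frac{C(g)}{C_*}+o(1)\Big)\frac A\delta\,\phi((z^\pm)_+)+O(e^{-c\ell^2}).
\end{equation}

In our region $z^\pm=z+o(1)$ and $J=1+o(1)$, so (i) follows there from \eqref{eq-U}. Outside the region, both $u$ and $U$ are $o(\delta^{-1}e^{-y})$ by \eqref{eq-apriori}, \eqref{eq-U} and $u\leq1$.

For (ii), take $g=\one_{(0,\infty)}$. If $y\geq2N$ and $z\leq30\ell$, then $\phi(z^-)\geq\exp(-C\ell^{3/2})$, which dominates the errors above. Hence $\bP_x(L_h>m(T))\geq e^{-N-y}$. If $-N^2\leq y<2N$, choose $T'>T$ with $y(T'-h,x)=3N$. Then $T'-T=O(N^2v_T^{-2})$ and $m(T')\geq m(T)$. The case just proved, applied at $T'$, gives the lower bound $e^{-5N}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-as}}

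In this subsection and the next, we put
$$h:=\ell_t^2/q_t^2,\qquad t':=t-h.$$
Proposition \ref{prop-final} applies to this $h$ and $T=t-s$, uniformly for bounded $s$. Since $hv/\rho\to0$, the values of $v,q,\delta$ at $t-s$ and $t'-s$ are asymptotically equal. Since $M_t(\cdot)$ is continuous, \eqref{eq-M} shows that
\begin{equation}\label{eq-unif}
M_t(\xi)\text{ is uniform on $(0,1)$ and independent of }\cG_t .
\end{equation}

Fix $n\geq1$. We write $\delta,\ell,v$ for the values at time $t$, and $N=\ell^3$. We first show that
\begin{equation}\label{eq-goal}
\bP_x\big(|L_t-m(t-\xi)|>CN/v,\ |\xi|\leq n\big)\leq C\delta^4 .
\end{equation}
We work on $\{|\xi|\leq n\}$ and discard events of probability $O(\delta^4)$. By Proposition \ref{prop-moment}, we may assume that $\Sigma_t(\xi)\leq\delta^{-3}$. Then $y(t-\xi,\bB_t^k)\geq-3\ell$ for all $k$, which gives the required upper bound on $L_t$.

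For the lower bound, let $y^k(s)$ and $z^k(s)$ be the values of $y$ and $z$ at $(t'-s,\bB_{t'}^k)$. As above, we may assume that $\sum_ke^{-y^k(\xi)}\leq\delta^{-3}$. By \eqref{eq-unif}, we may also assume that
$$Z_{t'}(U(t'-\xi,\cdot))\geq1-M_{t'}(\xi)\geq\delta^4 .$$
By \eqref{eq-U}, the particles with $z^k(\xi)\geq20\ell$ contribute $O(\delta^6)$ to the left hand side. So the others satisfy $\sum e^{-y^k(\xi)}\geq c\delta^5$. We round $\xi$ to the grid $v^{-2}\mathbb Z\cap[-n-1,n+1]$. It follows that for some $s$ in this grid, the $\cG_{t'}$-measurable event
$$\Gamma_s:=\Big\{\sum_{k:\ y^k(s)\geq-4\ell,\ z^k(s)\leq21\ell}e^{-y^k(s)}\geq\delta^6\Big\}$$
occurs. The grid has $O(v^2)=O(\delta^{-6})$ points. So it suffices to show for each of them that
\begin{equation}\label{eq-cond}
\bP_x\big(L_t\leq m(T')\mid\cG_{t'}\big)\leq e^{-N}\quad\text{on }\Gamma_s,\qquad T':=t-s-C_1N/v^2,
\end{equation}
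where $C_1$ is a large constant.

Take a particle counted in $\Gamma_s$, with depth $y=y^k(s)$. We apply Lemma \ref{lem-yule} with $j=20N$ and $\lambda=v_{t-s}^2/4$. With probability at least $1-2e^{-10N}$, after the time $h'=j/\lambda$ the particle has at least $e^{10N}$ descendants within distance $CN/v$. If $C_1$ is large, then each of their positions $x'$ satisfies
$$y-CN\leq y(T'-(h-h'),x')\leq y .$$
By Proposition \ref{prop-final} (ii), each of them has a descendant beyond $m(T')$ at time $t$ with probability at least $e^{-6N}(1\wedge e^{-y})$.

If $y\leq N$, then our particle fails to have such a descendant with probability at most $2e^{-10N}+\exp(-e^{3N})$, and \eqref{eq-cond} follows. If $y\geq N$, it succeeds with probability at least $\frac14(1\wedge e^{4N-y})\geq\frac14e^{N-y}$. When all the counted particles have $y\geq N$, they therefore all fail with probability at most $\exp(-e^N\delta^6/4)$. This proves \eqref{eq-cond}, and hence \eqref{eq-goal}.

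Let $t_{j+1}=t_j+v_{t_j}^{-2}$. By \eqref{eq-scales},
$$\sum_j\delta_{t_j}^4\leq C\int^\infty\delta^4v^2\dd t\leq C\int^\infty\rho^{-4/3}\dd\rho<\infty .$$
So by the Borel--Cantelli lemma, the estimate of the theorem holds along $\{t_j\}$.

It remains to interpolate. Let $\delta,\ell,v$ be evaluated at $t_j$, and let $\sigma$ be a bounded stopping time. By following one line of descent from the leader at time $\sigma$, we get
$$\bP_x\Big(\inf_{\sigma\leq t\leq\sigma+v^{-2}}L_t<L_\sigma-\ell/v\Big)\leq Ce^{-c\ell^2}.$$
We apply this to $\sigma=t_{j+1}\wedge\inf\{t\geq t_j:L_t\geq i/v\}$ for all integers $0\leq i\leq\delta^{-4}$. Note that $L_{t_{j+1}}=O(\delta^{-3}/v)$ a.s. Thus almost surely, for all large $j$,
$$L_{t_j}-\ell/v\leq L_t\leq L_{t_{j+1}}+(\ell+1)/v\qquad(t_j\leq t\leq t_{j+1}).$$
On this interval $m(t-\xi)$ varies by $O(1/v)$. Since $n$ is arbitrary, Lemma \ref{lem-U} completes the proof.
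\qed

\subsection{Proof of Theorem \ref{thm-law}}

Put
$$\eta_t:=-\log M_t(\xi),\qquad s_t:=\inf\{s:M_t(s)\leq e^{-1}\},\qquad\nu_t:=v_{t-\xi}^2 .$$
By \eqref{eq-unif}, $\eta_t$ is exponential with mean one and independent of $\cG_t$. The variable $s_t$ is $\cG_t$-measurable, and $M_t(s_t)=e^{-1}$.

\emph{Step 1: the conditional law of $\xi$.} Let $s$ be any random variable with $s=\xi+O_P(v_t^{-2})$. Let $y^k,z^k$ be the values of $y,z$ at $(t-s,\bB_t^k)$. By Proposition \ref{prop-moment} and \eqref{eq-lip},
\begin{equation}\label{eq-tight}
\delta_t^{-1}\sum_ke^{-y^k}=O_P(1).
\end{equation}
In particular $\min_ky^k\to\infty$ in probability. By \eqref{eq-U} and $\phi(z)\leq z$, we get $\max_kU(t-s,\bB_t^k)=o_P(1)$, and hence
\begin{equation}\label{eq-logM}
-\log M_t(s)=Z_t(U(t-s,\cdot))+o_P(1)=\frac A{\delta_{t-s}}\sum_k\phi(z^k)e^{-y^k}+o_P(1).
\end{equation}
Fix $b\in\R$, and pass from $s=\xi$ to $s=\xi+b/\nu_t$. For particles with $z^k$ in a bounded set, $y^k$ changes by $-b+o(1)$ and $z^k$ by $o(1)$. The particles with large $z^k$ contribute little, by \eqref{eq-tight} and $\phi(\infty)=0$. Therefore
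$$-\log M_t(\xi+b/\nu_t)=e^b\eta_t+o_P(1).$$
Both sides are monotone in $b$ up to the error, and $\log\eta_t$ is tight. It follows that
\begin{equation}\label{eq-xi}
\nu_t(\xi-s_t)=\log\eta_t+o_P(1).
\end{equation}

\emph{Step 2: comparison of the times $t'$ and $t$.} The variable $\Delta_t:=v_{t-s_t}^2(s_t-s_{t'})$ is $\cG_t$-measurable, hence independent of $\eta_t$. Applying \eqref{eq-xi} at $t$ and at $t'$, we get
$$\log\eta_{t'}=\Delta_t+\log\eta_t+o_P(1).$$
Both logarithms have the characteristic function $\Gamma(1+i\theta)$, which has no zeros. Hence $\bE_x[e^{i\theta\Delta_t}]\to1$ for all $\theta$, that is, $\Delta_t=o_P(1)$. Consequently
\begin{equation}\label{eq-xi2}
\nu_t(\xi-s_{t'})=\log\eta_t+o_P(1).
\end{equation}

\emph{Step 3: the extremal process.} Let $g\in\mathcal C$ and $T=t-s_{t'}$. By the Markov property,
$$\bE_x\Big[\prod_{y\in\cE_t(s_{t'})}(1-g(y))\ \Big|\ \cG_{t'}\Big]=\prod_k\big(1-F_hg_T(\bB_{t'}^k)\big).$$
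We use Proposition \ref{prop-final} (i), together with \eqref{eq-tight} and \eqref{eq-logM} at time $t'$ with $s=s_{t'}$. The sum of the terms $F_hg_T(\bB_{t'}^k)$ tends to $C(g)/C_*$ in probability, and their maximum tends to $0$. So the product tends to $e^{-C(g)/C_*}$.

The variable $s_{t'}$ is $\cG_{t'}$-measurable and tends to $\xi$ in probability, while $\eta_t$ is independent of $\cG_t$. By \eqref{eq-P}, $(\xi,\cE_t(s_{t'}),\eta_t)$ therefore converges in law to an independent triple $(\xi,\cP,\eta)$. Taking $g=\one_{(b,\infty)}$, we get the same convergence with the point processes replaced by their maxima.

Finally, by $\dot m\sim v$ and \eqref{eq-xi2}, $\cE_t(\xi)$ is the image of $\cE_t(s_{t'})$ under an affine map
$$y\mapsto(1+o_P(1))y+\log\eta_t+o_P(1).$$
This proves the first assertion. The second follows because the maximum of $\cP+\log\eta$ is at most $b$ with probability $\int_0^\infty e^{-u}\exp(-ue^{-b})\dd u=(1+e^{-b})^{-1}$.
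\qed

\appendix
\section{Appendix}\label{app}

\subsection{Proof of \eqref{eq-G1} and \eqref{eq-G2}}\label{app-1}

Let $\beta$ and its derivatives be evaluated at $\rho$ unless indicated otherwise. By \eqref{eq-v} and \eqref{eq-scales},
$$\gamma_v=\frac{\delta^3}2+O(\delta^5)=\frac{\beta'}{v\beta}+O(\delta^5),\qquad\frac32\gamma_q=\frac{\beta''}{v\beta'},$$
and hence
$$\frac2{v^2}\Big(\beta+\frac{(d-1)v}{2\rho}\Big)-1=a\delta^2-\gamma_v+\frac32\gamma_q+O(\delta^5).$$
The remaining part of $G$ is
$$\frac2{v^2}(\beta(r)-\beta(\rho))-\frac12\delta^2z\,(1+O(\delta^2))+O\big((rv)^{-2}\big).$$
If $r\geq\rho/2$, the first term is $-\frac12\delta^2z+O(\delta^4z^2)$ by Taylor's formula, and the last is $O(\delta^6)$. If $r_0\leq r\leq\rho/2$, then $\delta^2z\asymp1$, the first term is bounded, and the last is $o(1)$. This proves the formula for $G$ in \eqref{eq-G1}. The formula for $Q$ follows from the same estimate of $\beta(r)-\beta(\rho)$. For $z\geq0$ the first term is nonpositive, which gives \eqref{eq-G2}.

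\subsection{Proof of \eqref{eq-res}}\label{app-2}

Put $\zeta=\delta H(y)/A$ and $E=\delta^2e^{-|y|/2}$. Since $\kappa=v\beta''/(6\beta'q^2)$, \eqref{eq-A} gives $D\kappa=O(\delta^4)$. By the chain rule,
\begin{align*}
\partial_y^2\psi_0&=H''\tilde\phi'(\zeta)+A\delta(H'/A)^2\tilde\phi''(\zeta),\\
D\psi_0&=(\gamma_v-\gamma_q)\psi_0+\frac A\delta\Big\{\Big((\gamma_q-\gamma_v)\zeta+\gamma_vz\frac{H'}A\Big)\tilde\phi'(\zeta)+(D\kappa)\,\partial_\kappa\tilde\phi(\zeta)\Big\}.
\end{align*}
The function $\tilde\phi$ and its derivatives decay faster than every exponential. Moreover, $\tilde\phi(\zeta)/\zeta$ and $\tilde\phi'(\zeta)$ are $1+O(\zeta^2)$, and $\tilde\phi''(\zeta)=O(\zeta)$. Using $H''=e^{-y}H^2$, \eqref{eq-J} and \eqref{eq-G1}, we get
$$H''\tilde\phi'(\zeta)-Qe^{-y}\psi_0^2=O(E).$$

It remains to estimate $\cM\psi_0-H''\tilde\phi'(\zeta)$. For $y\leq0$, each of its terms is $O(E)$ by \eqref{eq-H}. For $y>0$, \eqref{eq-H} allows us to replace $\zeta$ by $z$ and $H'/A$ by $1$ at a cost $O(E)$. By \eqref{eq-G1}, what is left equals
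$$\frac A\delta\Big\{\delta^2\big(\tilde\phi''+(a-z)\tilde\phi\big)+\gamma_q\big(\tfrac12\tilde\phi+z\tilde\phi'\big)+O(\delta^4e^{-2z})\Big\}.$$
Now $\tilde\phi=\phi-\kappa z^2\phi+\kappa^2z^4\phi/4$ and $(\partial_z^2+a-z)(z^2\phi)=2\phi+4z\phi'$. Since $4\kappa\delta^2=\gamma_q$, the terms of order $\delta^3$ in the braces cancel. The expression is thus $O(\delta^3e^{-2z})$, which proves \eqref{eq-res}.

\end{document}
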